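\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\let\eps=\varepsilon
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Clique factors at the transition points]{Clique factors at the
transition points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antoniuk, Kam\v{c}ev and Reiher determined how many random edges have to be
added to an $n$-vertex graph of minimum degree $(1-\frac sr)n$ in order to
create a $K_r$-factor, for all $r/2\le s<r$. We give a short proof of their
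upper bound on the threshold, with no use of the Regularity Lemma, the Blow-up
Lemma or couplings with random hypergraphs. The main idea is to set aside
linearly many random sets of $r-1$ vertices, each of which can cheaply be
completed to a $K_r$ by an \emph{arbitrary} vertex. The rest of the graph then
only has to be tiled approximately, and a direct exchange argument does this.
\end{abstract}

\maketitle

\section{Introduction}

A spanning structure can be forced in a graph by a large minimum degree, or by
sufficiently many random edges. The \emph{randomly perturbed graphs} of Bohman,
Frieze and Martin~\cite{bfm} combine the two: one starts from an $n$-vertex
graph $G$ with $\delta(G)\ge\alpha n$ and adds the edges of the binomial random
graph $G_{n,p}$ on the same vertices. We ask when $G\cup G_{n,p}$ has a
\emph{$K_r$-factor}, that is, a partition of its vertex set into $r$-cliques,
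with high probability (w.h.p.). We always assume that $r$ divides $n$.

For $\alpha\ge1-\frac1r$ the Hajnal--Szemer\'edi theorem~\cite{hs} makes random
edges unnecessary, and for $\alpha=0$ the threshold was found by Johansson, Kahn
and Vu~\cite{jkv}. For $1<s\le r$ and $1-\frac sr<\alpha<1-\frac{s-1}r$ the
threshold is $n^{-2/s}$, by results of Balogh, Treglown and Wagner~\cite{btw}
and of Han, Morris and Treglown~\cite{hmt}. This leaves the \emph{transition
points} $\alpha=1-\frac sr$. B\"ottcher, Parczyk, Sgueglia and
Skokan~\cite{bpss} settled the case $(r,s)=(3,2)$, and Antoniuk, Kam\v{c}ev and
Reiher~\cite{akr} settled all cases with $\alpha\le\frac12$. Put
\[
p_s=p_s(n)=\begin{cases}
 n^{-1}\log n&\text{if }s=2,\\
 n^{-2s/((s-1)(s+2))}&\text{if }s\ge3.
\end{cases}
\]

\begin{thm}[\cite{akr}]\label{t:main}
Given integers $s\ge2$ and $r$ with $r/2\le s<r$, there is $C>0$ with the
following property. If $r\mid n$ and $G$ is an $n$-vertex graph with
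$\delta(G)\ge(1-\frac sr)n$, then w.h.p.\ $G\cup G_{n,Cp_s}$ has a $K_r$-factor.
\end{thm}

(If $s=1$, then $r=2$ and Dirac's theorem applies to $G$ alone.) A construction
in~\cite{akr} shows that the order of magnitude $p_s$ is best possible. The
obstacle is a sparse set of slightly more than $sn/r$ vertices, in which every
$K_r$-factor needs many copies of $K_{s+1}$. More recently, Antoniuk,
Kam\v{c}ev, Reiher and Tukara~\cite{akrt} treated the complementary range
$s<r/2$. Their argument uses lemmas of~\cite{akr} and, as they point out, does
not yield Theorem~\ref{t:main}.

The purpose of this note is to prove Theorem~\ref{t:main} more simply. Apart
from textbook facts, we use only the theorem of Frankston, Kahn, Narayanan and
Park on spread measures~\cite{fknp}, which is also used in~\cite{akr}.

Like~\cite{akr}, we distinguish whether or not $G$ has a nearly independent set
of size $sn/r$. Most of the work in~\cite{akr} concerns the case where it has
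none. There one regularises $G$, tiles the reduced graph, covers the exceptional
vertices, corrects the sizes of the clusters, and constructs spread measures in
super-regular pairs; the case $r=2s$ needs a balancing argument of its own.

We replace all of this by the following observation. Let $Q$ be a complete
multipartite graph on $r-1$ vertices whose classes have size at most $s-1$. To
turn a copy of $Q$ in $G$ and \emph{any} further vertex $w$ into a $K_r$, one
only needs a few cliques of order at most $s$, glued together at $w$. Such a
graph is no more expensive than a single $K_s$. So we choose $\eta n$ disjoint
copies of $Q$ at random, tile all but $\eta n$ of the other vertices, and
distribute the leftover vertices among the copies of $Q$ at random. The theorem
of~\cite{fknp} then supplies all the missing edges at once. No divisibility
problem arises, and the case $r=2s$ only affects the choice of $Q$. The
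approximate tiling comes from an exchange argument in the perturbed graph
itself.

Several ideas are taken from earlier work. From~\cite{akr} we borrow the case
distinction, the balancing of the extremal case by copies of $K_{s+1}$ with one
deterministic edge, and the use of triangles when $r=2s$. Cliques with one
freely placed vertex also appear in~\cite[Lemma~9.2]{akr}, where a bounded
number of them adjust cluster sizes. Our Lemma~\ref{l:spread} is an instance of
the vertex-spread method of Pham, Sah, Sawhney and Simkin~\cite{psss} and of
Kelly, M\"uyesser and Pokrovskiy~\cite[Proposition~1.17]{kmp}, which Nenadov and
Pham~\cite{np} applied to perturbed graphs. Lemma~\ref{l:tiling} is related to
Koml\'os' tiling theorem~\cite{komlos} and its stability version~\cite{hhp}, and
exchanges of a similar kind are made in the reduced graph
in~\cite[Section~8]{akr}. All our lemmas are proved here in full.

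Section~\ref{s:prelim} collects the tools. In Section~\ref{s:main} we state
three lemmas and derive Theorem~\ref{t:main} from them. They are proved in
Sections~\ref{s:cliques}--\ref{s:nonextremal}.

\section{Preliminaries}\label{s:prelim}

Fix $r$ and $s$ as in Theorem~\ref{t:main}. Let $G$ be a graph on a set $V$ of
$n$ vertices, where $n$ is large, and write
\[
t=r-s,\qquad n=rm,\qquad q=n^{-2/s}\log n.
\]
Thus $1\le t\le s$ and $q\le p_s$, and the degree condition reads
$\delta(G)\ge tm$. Unless we say otherwise, neighbours and edge counts $e(X)$,
$e(X,Y)$ refer to $G$, and $\deg(v,X)$ is the number of neighbours of $v$ in
$X$. By $a\ll b$ we mean that $a>0$ is sufficiently small in terms of $b$.

We expose the random edges in several independent rounds, whose edge
probabilities add up. All error probabilities are uniform in the deterministic
graphs involved, so the outcome of earlier rounds may be treated as fixed.

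Recall that every graph has a cut containing at least half of its edges. We also
need the counting form of the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{kst},
which follows from two applications of Jensen's inequality.

\begin{fact}\label{f:kst}
For all $a,b\ge1$ and $\eps>0$ there is $c>0$ such that the following holds for
large $n$. If $X,Y\subseteq V$ are disjoint and $e(X,Y)\ge\eps n^2$, then $G$
has at least $cn^{a+b}$ copies of $K_{a,b}$ with the first class in $X$ and the
second in $Y$.
\end{fact}

\subsection{Cliques across dense pairs}

Call a graph $\Gamma\supseteq G$ on $V$ an \emph{$\eps$-extension} of $G$ if, for
all disjoint $X,Y\subseteq V$ with $e(X,Y)\ge\eps n^2$, there is a $K_{2s}$ in
$\Gamma$ with $s$ vertices in $X$ and $s$ in $Y$. Passing to a subclique, we may
then ask for any $a\le s$ vertices in $X$ and any $b\le s$ vertices in $Y$.

\begin{lemma}\label{l:extension}
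For fixed $\eps>0$, w.h.p.\ $G\cup G_{n,q}$ is an $\eps$-extension of $G$.
\end{lemma}

\begin{proof}
Fix $X$ and $Y$. By Fact~\ref{f:kst}, there are $\Omega(n^{2s})$ pairs of
$s$-sets $S\subseteq X$, $T\subseteq Y$ that are completely joined in $G$. Call
such a pair \emph{successful} if $S$ and $T$ are cliques in $G_{n,q}$. The
expected number of successful pairs is $\mu=\Omega(n^{2s}q^{s(s-1)})$. By
Janson's inequality~\cite[Theorem~2.14]{jlr}, there is none with probability at
most $\exp(-\mu^2/(2\bar\Delta))$, where $\bar\Delta$ is the expected number of
ordered choices of two successful pairs, possibly equal, that share a random
edge. Grouping these choices by $i=|S\cap S'|$ and $j=|T\cap T'|$ gives
\[
\frac{\bar\Delta}{\mu^2}=O\Bigg(\sum_{\substack{0\le i,j\le s\\ \max(i,j)\ge2}}
\frac1{f(i)f(j)}\Bigg),\quad\text{where}\quad
f(i)=n^iq^{\binom i2}=n^{1+(i-1)(1-i/s)}(\log n)^{\binom i2}.
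\]
We have $f(0),f(1)\ge1$ and $f(i)\ge n\log n$ for $2\le i\le s$. So the failure
probability is $e^{-\Omega(n\log n)}$, and there are at most $3^n$ choices of
$(X,Y)$.
\end{proof}

\subsection{Random embeddings}

We use the result of~\cite{fknp} in the form stated in~\cite{psss}.

\begin{thm}[\cite{fknp}]\label{t:fknp}
There is an absolute constant $C_0$ with the following property. Let $\cH$ be a
family of subsets of a finite set $Z$, and suppose that some random member $H$
of $\cH$ satisfies $\Prob[S\subseteq H]\le\kappa^{|S|}$ for all $S\subseteq Z$.
Keep each element of $Z$ independently with probability
$\min(1,C_0\kappa\log|Z|)$. Then the resulting set contains a member of $\cH$
with probability $1-o(1)$ as $|Z|\to\infty$.
\end{thm}

Call a graph $F$ \emph{light} if its components have at most $r$ vertices and
its blocks (maximal connected subgraphs without a cut vertex) have at most $s$
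vertices. Let $0<c<1$. A random injection $\psi\colon V(F)\to V$ is
\emph{$c$-random} if there is a fixed partition $U_1,U_2,\dots$ of $V(F)$ such
that $\psi$ is defined on these sets in turn, each time in one of two ways:
\begin{itemize}
\item[(a)] the images of the vertices of $U_i$ are chosen uniformly from a
family of at least $cn^{|U_i|}$ tuples of distinct unused vertices;
\item[(b)] $U_i$ is mapped by a uniformly random bijection onto a set of
$|U_i|\ge cn$ unused vertices.
\end{itemize}
The family in (a) and the set in (b) may depend on the earlier stages. We regard
$\psi(F)$ as a graph on $V$.

\begin{lemma}\label{l:spread}
For every $c\in(0,1)$ there is $C=C(c,r)$ such that the following holds. Let $F$
be light, let $\psi\colon V(F)\to V$ be $c$-random, and let $\cP$ be an
increasing property of graphs on $V$. If $\psi(F)$ has $\cP$ for every outcome
of $\psi$, then w.h.p.\ $G_{n,Cq}$ has $\cP$.
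\end{lemma}

\begin{proof}
Put $K=e/c$. Given the earlier stages, the probability that $j\ge1$ specified
vertices of $U_i$ receive specified images is at most $c^{-1}n^{-j}$ in case
(a), and at most $(|U_i|-j)!/|U_i|!\le(e/|U_i|)^j$ in case (b). Both bounds are
at most $(K/n)^j$. Multiplying over the stages, any $v$ specified vertices of
$F$ receive specified images with probability at most $(K/n)^v$.

Let $S$ be a non-empty set of pairs in $V$, viewed as a graph with $v\le2|S|$
vertices, none isolated, and $k$ components. If $S\subseteq\psi(F)$, then
$\psi^{-1}$ embeds $S$ into $F$. We may thus assume that the orders
$b_1,b_2,\dots$ of the blocks of $S$ are at most $s$, whence
\[
|S|\le\sum_i\binom{b_i}2\le\frac s2\sum_i(b_i-1)=\frac s2(v-k).
\]
There are at most $n^kr^{v-k}$ embeddings of $S$ into $F$, so
\[
\Prob[S\subseteq\psi(F)]\le n^kr^{v-k}(K/n)^v
\le\big((Kr)^2n^{-2/s}\big)^{|S|}.
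\]
Now apply Theorem~\ref{t:fknp} with $Z=\binom V2$ and with $\cH$ the family of
all possible edge sets of $\psi(F)$.
\end{proof}

\section{The proof of the main theorem}\label{s:main}

The first of our three lemmas settles the \emph{non-extremal} case.

\begin{lemma}\label{l:nonextremal}
For every $\gamma>0$ there is $C$ such that the following holds. If
$\delta(G)\ge tm$ and every set of $sm$ vertices spans at least $\gamma n^2$
edges, then w.h.p.\ $G\cup G_{n,Cq}$ has a $K_r$-factor.
\end{lemma}

In the \emph{extremal} case, $G$ is almost complete between two sets of sizes
about $sm$ and $tm$. The next lemma serves to correct these sizes. It
corresponds to~\cite[Lemma~4.3]{akr}, but we only need it for graphs of small
maximum degree. For $s\ge3$, it is the only step that needs edge probability
larger than $O(q)$.

\begin{lemma}\label{l:cliques}
There are $\beta_0,C_1>0$, depending only on $s$, such that the following holds.
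If $H$ is an $N$-vertex graph with $\delta(H)\ge g$ and $\Delta(H)\le\beta_0N$,
then w.h.p.\ $H\cup G_{N,C_1p_s(N)}$ contains $g$ disjoint copies of $K_{s+1}$.
\end{lemma}

Once the sizes are correct, the third lemma finishes the job.

\begin{lemma}\label{l:pair}
For $\beta\ll1/r$ there is $C$ such that the following holds. Let
$A^*,B^*\subseteq V$ be disjoint, with $|A^*|=sm'$ and $|B^*|=tm'$ for some
integer $m'\ge m/2$. Suppose that every vertex of $A^*\cup B^*$ has at least
$\beta n/2$ neighbours on the opposite side, and that all but at most
$\beta^{3/2}n$ of them have at most $2\beta n$ non-neighbours there. Then
w.h.p.\ $A^*\cup B^*$ can be partitioned into $r$-cliques of $G\cup G_{n,Cq}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\beta\ll1/r,\beta_0$. In this proof, implied constants depend only on $r$.
By Lemma~\ref{l:nonextremal} with $\gamma=\beta^3$, we may assume that there is
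a partition $V=A_0\cup B_0$ with $|A_0|=sm$, $|B_0|=tm$ and
$e(A_0)<\beta^3n^2$. Since $\delta(G)\ge|B_0|$, a vertex of $A_0$ has no more
non-neighbours in $B_0$ than neighbours in $A_0$. Hence
\begin{equation}\label{e:missing}
\text{at most $2\beta^3n^2$ edges are missing between $A_0$ and $B_0$.}
\end{equation}
Call a vertex \emph{typical} if it has at most $\beta n$ non-neighbours in the
class of this partition not containing it. By~\eqref{e:missing}, at most
$4\beta^2n$ vertices are atypical. Define
\[
A=\{v\in V:\deg(v,A_0)\le\beta n\}\quad\text{and}\quad
B=\{v\in V:\deg(v,B_0)\le\beta n\}.
\]
These sets are disjoint, because $\delta(G)>2\beta n$. The vertices of
$A\setminus A_0$ and of $B\setminus B_0$ are atypical, and
$\beta n|A_0\setminus A|\le2e(A_0)$. Therefore
\begin{equation}\label{e:close}
|A\setminus A_0|,\ |B\setminus B_0|,\ |A_0\setminus A|\le4\beta^2n.
\end{equation}
Let $\Gamma=G\cup G_{n,q}\cup G_{n,2C_1p_s}$. By Lemma~\ref{l:extension},
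w.h.p.\ $\Gamma$ is a $\beta$-extension of $G$.

\begin{claim}\label{c:balance}
W.h.p.\ one can remove $g\le4\beta^2n$ disjoint $r$-cliques from $\Gamma$ and
split the remaining vertices into sets $A^*\subseteq V\setminus B$ and
$B^*\subseteq V\setminus A$ such that
\[
|A^*|=s(m-g),\quad|B^*|=t(m-g)\quad\text{and}\quad
|A^*\sd A_0|+|B^*\sd B_0|=O(\beta^2n).
\]
\end{claim}

\begin{proof}
\textbf{Case 1: $|A|\le sm$ and $|B|\le tm$.} Take $g=0$, any set $A^*$ of size
$sm$ with $A\subseteq A^*\subseteq V\setminus B$, and $B^*=V\setminus A^*$. Then
$|A^*\sd A_0|=2|A_0\setminus A^*|\le8\beta^2n$ by~\eqref{e:close}, and
$B^*\sd B_0=A^*\sd A_0$.

\textbf{Case 2: $|A|=sm+g$ with $g>0$.} As $|A\setminus A_0|\le4\beta^2n$, we
have $g\le4\beta^2n$ and $|A\sd A_0|\le8\beta^2n$. Moreover,
\[
\delta(G[A])\ge tm-|V\setminus A|=g\quad\text{and}\quad
\Delta(G[A])\le\beta n+4\beta^2n\le\beta_0|A|.
\]
Since $|A|\ge n/2$, we have $p_s(|A|)\le2p_s(n)$. So by Lemma~\ref{l:cliques},
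w.h.p.\ $\Gamma[A]$ contains $g$ disjoint copies of $K_{s+1}$. We extend them to
$r$-cliques one at a time. Each vertex of $A$ has at least $|B_0|-\beta n$
neighbours in $B_0$. Thus the set $Y$ of unused common neighbours of the current
copy in $B_0\setminus A$ has size at least
$tm-(s+1)\beta n-O(\beta^2n)\ge m/2$. By~\eqref{e:missing} we have
$e(A_0,Y)\ge\beta n^2$, so $\Gamma[Y]$ contains a $K_{t-1}$, which we add to the
copy. Let $A^*$ and $B^*$ be what remains of $A$ and $V\setminus A$. Their sizes
are $sm+g-(s+1)g$ and $tm-g-(t-1)g$, as required.

\textbf{Case 3: $|B|=tm+g$ with $g>0$.} If $t=s$, repeat Case~2 with the roles
of $(A,A_0)$ and $(B,B_0)$ exchanged; that argument needs
only~\eqref{e:missing} and $|B\setminus B_0|\le4\beta^2n$. Now let $t<s$. Again
$g\le4\beta^2n$ and $|B\sd B_0|\le8\beta^2n$. By~\eqref{e:missing}, at least
$\beta n^2$ edges join $B$ to $V\setminus B$ even after any $rg$ vertices are
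deleted. As $t+1\le s$, we can greedily find $g$ disjoint cliques in $\Gamma$,
each with $t+1$ vertices in $B$ and $s-1$ vertices outside. Let $B^*$ and $A^*$
be what remains of $B$ and $V\setminus B$. Their sizes are $tm+g-(t+1)g$ and
$sm-g-(s-1)g$.
\end{proof}

A vertex of $A^*$ is not in $B$. So it has more than $\beta n$ neighbours in
$B_0$, and hence at least $\beta n/2$ in $B^*$. In the same way, each vertex of
$B^*$ has at least $\beta n/2$ neighbours in $A^*$. The typical vertices of
$(A^*\cap A_0)\cup(B^*\cap B_0)$ have at most $\beta n+O(\beta^2n)\le2\beta n$
non-neighbours on the opposite side, and $A^*\cup B^*$ has only
$O(\beta^2n)\le\beta^{3/2}n$ other vertices. Thus Lemma~\ref{l:pair} applies
with $m'=m-g$, and one more round of random edges completes the $K_r$-factor.
The edge probabilities of the three rounds add up to $O(p_s)$.
\end{proof}

\section{Disjoint copies of \texorpdfstring{$K_{s+1}$}{K(s+1)}}
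\label{s:cliques}

We bound the expected size of a largest family of disjoint cliques and then show
that this size is concentrated, a scheme familiar from Bollob\'as' work on the
chromatic number~\cite{bollobas}. We use the Efron--Stein
inequality~\cite[Theorem~3.1]{blm}: if $Y$ is a function of finitely many
independent variables, and $Y_f$ is its value after the variable indexed by $f$
has been resampled, then
$\operatorname{Var}Y\le\sum_f\E\big[\max(Y-Y_f,0)^2\big]$.

\begin{proof}[Proof of Lemma~\ref{l:cliques}]
First add the edges of $G_{N,\log N/N}$ to $H$. By Chernoff's inequality, we may
then assume that $H$ has average degree $d\ge\max(g,\frac12\log N)$ and maximum
degree at most $2\beta_0N$.

Let $\ell=\binom{s+1}2-1$ and $p=DN^{-s/\ell}$, where
$\beta_0\ll1/D\ll1/s$. Then $N^sp^\ell=D^\ell$ and
$N^{-2/s}\le p\le Dp_s(N)$. It suffices to find $g$ disjoint copies of $K_{s+1}$
in $H\cup G_{N,p}$, as we can then take $C_1=D+1$. Implied constants below
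depend only on $s$.

A \emph{candidate} is an $(s+1)$-set $K$ that contains an edge of $H$. Fix one
such edge $e_K$, and call $K$ \emph{present} if its other $\ell$ pairs are edges
of $G_{N,p}$. There are at least
$\frac{dN}2\binom{N-2}{s-1}/(\ell+1)=\Omega(dN^s)$ candidates. So the expected
number $\mu$ of present candidates is $\Omega(D^\ell d)$, and hence $\mu\ge4d$.

Condition on a candidate $K$ being present, and consider the candidates $K'$
with $|K\cap K'|=j$, where $1\le j\le s$.
\begin{itemize}
\item There are $O(\beta_0N^{s+1-j})$ of them with $e_{K'}\not\subseteq K$,
because one vertex of $K'\setminus K$ is an $H$-neighbour of another vertex of
$K'$. Each is present with probability at most $p^{\ell-\binom j2}$.
\item There are $O(N^{s+1-j})$ of them with $e_{K'}\subseteq K$. Each is present
with probability at most $p^{\ell+1-\binom j2}$.
\end{itemize}
Since $p\ge N^{-2/s}$ and $j\le s$, we have
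\[
N^{s+1-j}p^{\ell-\binom j2}=D^\ell\,(Np^{j/2})^{1-j}\le D^\ell.
\]
The conditional expectation of the number of other present candidates meeting
$K$ is therefore $O((\beta_0+p)D^\ell)$, which is at most $\frac12$. So, in
expectation, at least $\mu/2$ present candidates meet no other one. If $Y$
denotes the maximum number of disjoint present candidates, it follows that
$\E Y\ge2d$.

Given $G_{N,p}$, fix a family of $Y$ disjoint present candidates. Resampling one
pair decreases $Y$ by at most $1$, and it can do so only if this pair is among
the $\ell Y$ random edges used by the family. Thus
$\operatorname{Var}Y\le\ell\,\E Y$. By Chebyshev's inequality,
$\Prob[Y<g]\le\Prob[Y<\E Y/2]\le4\ell/\E Y\le 2\ell/d=o(1)$.
\end{proof}

\section{Factors in almost complete pairs}\label{s:pair}

\begin{proof}[Proof of Lemma~\ref{l:pair}]
Let $h=\lceil\beta^{3/2}n\rceil$. Choose a set $X$, with exactly $h$ vertices in
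each of $A^*$ and $B^*$, that contains every vertex having more than $2\beta n$
non-neighbours on the opposite side. Let $F$ be the disjoint union of
$s$-cliques $S_1,\dots,S_{m'}$ and $t$-cliques $T_1,\dots,T_{m'}$. This graph is
light. Choose one \emph{root} in each of $S_1,\dots,S_h$ and
$T_{h+1},\dots,T_{2h}$. We construct $\psi$ in three steps, mapping the cliques
$S_i$ into $A^*$ and the cliques $T_i$ into $B^*$.

First, map the two groups of roots onto $X\cap A^*$ and $X\cap B^*$ by uniformly
random bijections. From now on, all unused vertices lie outside $X$.

Second, for each $i\le h$, map the vertices of $T_i$ one by one to uniformly
random unused neighbours in $B^*$ of the image of the root of $S_i$. Then map
the other vertices of $S_i$ one by one to uniformly random unused common
neighbours of $\psi(T_i)$ in $A^*$. For $h<i\le2h$, do the same with the two
sides exchanged. The first two steps use $2rh\le\beta n/4$ vertices in total, so
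each choice is made among at least
\[
\min\big(\beta n/2,\ m'-2s\beta n\big)-\beta n/4=\beta n/4
\]
options. For $i\le2h$, the sets $\psi(S_i)$ and $\psi(T_i)$ are now completely
joined in $G$.

Third, let $k=m'-2h\ge m/4$. Map the vertices of the remaining $k$ cliques $S_i$
onto the rest of $A^*$, and those of the remaining $k$ cliques $T_j$ onto the
rest of $B^*$, by uniformly random bijections. Each of these $2k$ images is
completely joined in $G$ to all but at most $2s\beta n\le k/2$ of the $k$ images
on the other side. By Hall's theorem, they can be matched into $k$ completely
joined pairs.

Thus $\psi$ is $\beta^{3/2}$-random, and $A^*\cup B^*$ can always be partitioned
into $r$-cliques of $G\cup\psi(F)$. Lemma~\ref{l:spread} completes the proof.
\end{proof}

\section{The non-extremal case}\label{s:nonextremal}

In this section $G$ and $\gamma$ are as in Lemma~\ref{l:nonextremal}. We first
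show that the approximate tiling exists, whichever vertices are set aside.

\begin{lemma}\label{l:tiling}
Let $\eta\ll\gamma,1/r$ and $h=\lceil\eta n\rceil$, and let $\Gamma$ be an
$\eta^6$-extension of $G$. For every set $W$ of $(r-1)h$ vertices, $\Gamma-W$
contains $m-h$ disjoint copies of $K_r$.
\end{lemma}

\begin{proof}
Let $\cM$ be a largest family of disjoint $r$-cliques in $\Gamma-W$, and suppose
that $|\cM|<m-h$. Then the set $L$ of uncovered vertices in $V\setminus W$ has
size $|L|\ge h\ge\eta n$.

Call a vertex $v$ \emph{rich} if $\deg(v,L)\ge\eta|L|$, and call a clique of
$\cM$ \emph{good} if it has at least $t$ rich vertices. In each good clique,
\emph{mark} exactly $t$ rich vertices. Let $Z$ consist of $L$ and the unmarked
vertices of the good cliques. The point is that a good clique can be rebuilt
from its marked vertices and vertices of $L$, so all of $Z$ behaves as if it
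were uncovered.

\begin{claim}\label{c:sparse}
We have $e(Z)<\eta^2n^2$.
\end{claim}

\begin{proof}
Suppose not, and let $k=\lceil\eta^3n\rceil$. After deleting any $rk$ vertices,
$G[Z]$ still has at least $\eta^2n^2/2$ edges, and hence a cut with at least
$\eta^2n^2/4$ edges. So we can greedily find $k$ disjoint $r$-cliques in
$\Gamma[Z]$. They meet $j\le rk$ members of $\cM$, all of them good. Replace
these $j$ cliques by the $k$ new ones. This uncovers the set $R$ of the $tj$
marked vertices of the removed cliques.

Now add, for as long as possible, disjoint $r$-cliques with $t$ uncovered
vertices in $R$ and $s$ uncovered vertices in $L$. At any time, at most
$rk+sj\le r^2k\le\eta^2n/2$ vertices of $L$ are covered. So each vertex of $R$,
being rich, has at least $\eta^2n/2$ uncovered neighbours in $L$. While at least
$k$ vertices of $R$ are uncovered, they send at least
$k\eta^2n/2\ge\eta^6n^2$ edges to the uncovered part of $L$, and another clique
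can be added. Hence we add more than $(tj-k)/t\ge j-k$ cliques. The final family
has more than $|\cM|-j+k+(j-k)=|\cM|$ members, a contradiction.
\end{proof}

Let $a$ be the number of good cliques. The minimum degree condition gives
\[
tm|L|\le\sum_{u\in L}\deg(u,V)=\sum_{v\in V}\deg(v,L).
\]
In the last sum, the vertices of $Z$ contribute at most $2e(Z)\le2\eta n|L|$,
those of $W$ at most $r\eta n|L|$, and those that are not rich at most
$\eta n|L|$. Every other vertex is marked, or is a rich vertex of a clique of
$\cM$ that is not good. There are at most $ta+(t-1)(m-a)$ such vertices, and
each contributes at most $|L|$. Dividing by $|L|$, we get
\[
tm\le(t-1)m+a+(r+3)\eta n.
\]
Therefore $|Z|\ge sa\ge sm-s(r+3)\eta n$. So some set of $sm$ vertices has at
most $s(r+3)\eta n$ vertices outside $Z$. By Claim~\ref{c:sparse}, it spans
fewer than $\eta^2n^2+s(r+3)\eta n^2<\gamma n^2$ edges, contrary to the
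assumption on $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nonextremal}]
Let
\[
Q=\begin{cases}
K_{s-1,t}&\text{if }t<s,\\
K_{s-1,s-1,1}&\text{if }t=s.
\end{cases}
\]
In both cases, $Q$ has $r-1$ vertices and its classes have size at most $s-1$.
For some $c=c(\gamma,r)>0$, the graph $G$ contains at least $2cn^{r-1}$ labelled
copies of $Q$. If $t<s$, this follows from Fact~\ref{f:kst} applied to a largest
cut of $G$. If $t=s$, then every neighbourhood has at least $sm$ vertices, so it
spans at least $\gamma n^2$ edges. In this case we apply Fact~\ref{f:kst} to a
largest cut of each neighbourhood, to find copies of $K_{s-1,s-1}$ there.

Let $\eta\ll c,\gamma,1/r$ and $h=\lceil\eta n\rceil$. By
Lemma~\ref{l:extension}, w.h.p.\ $\Gamma=G\cup G_{n,q}$ is an $\eta^6$-extension
of $G$. Fix such an outcome.

Add a new vertex, the \emph{apex}, to $V(Q)$, and let $J$ be the graph on these
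$r$ vertices consisting of all pairs that are not edges of $Q$. Each block of
$J$ is a clique formed by the apex and one class of $Q$, so it has at most $s$
vertices. Hence the disjoint union $F$ of $h$ copies of $J$ is light.

We construct $\psi\colon V(F)\to V$ as follows. For each copy of $J$ in turn,
map its non-apex vertices onto a uniformly random labelled copy of $Q$ in $G$
that avoids all vertices used so far. At most $r\eta n$ vertices are used, and
they meet at most $r^2\eta n^{r-1}$ labelled copies. So there are always at
least $cn^{r-1}$ options. Let $W$ be the set of the $(r-1)h$ vertices chosen in
this way. By Lemma~\ref{l:tiling}, we can fix $m-h$ disjoint $r$-cliques in
$\Gamma-W$. They leave exactly
\[
n-(r-1)h-r(m-h)=h
\]
vertices of $V\setminus W$ uncovered. Map the $h$ apices onto these vertices by
a uniformly random bijection.

The injection $\psi$ is $\eta$-random. For every outcome, each copy of $J$
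together with its copy of $Q$ forms an $r$-clique in $G\cup\psi(F)$. These $h$
cliques and the $m-h$ cliques in $\Gamma-W$ form a $K_r$-factor of
$\Gamma\cup\psi(F)$. By Lemma~\ref{l:spread}, there is $C'=C'(\eta,r)$ such that
w.h.p.\ $\Gamma\cup G_{n,C'q}$ has a $K_r$-factor. This proves the lemma with
$C=C'+1$.
\end{proof}

\end{document}
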